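# Atom lasers: coherence limits, pumping and prospects for precision inertial measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how coherent the beam of a continuously pumped atom laser can be when the source holds $\mu$ atoms on average. If the correlation functions of the beam agree with those of an ideal laser to a fixed tolerance, the largest possible number of atoms per coherence time is $\exp[\Theta(\mu^{2/3})]$. The upper bound allows arbitrary interactions, pumping and feedback, and a version of it applies to any beam with bounded intensity correlations. The lower bound is attained by an explicit model. We also find the dependence on the tolerance: the known $\mu^4$ Heisenberg limit is recovered at a tolerance of order $\mu^{-2}$, and every power law fails at a tolerance that is only polylogarithmically larger. The optimal scaling is compatible with a squeezed beam whose number fluctuations stay bounded for all counting times.

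## 1. Introduction and overview

An optical laser emits far more photons with a common phase than it ever contains. An atom laser that simply drains a Bose-Einstein condensate cannot do the same with atoms. In their review of the field, Robins *et al.* [1] argued that atom lasers are promising for inertial sensing because of their brightness and coherence. They stressed that the relevant quantity is the flux that contributes to the signal, and they identified a continuous, pumped and squeezed source as a central goal. Continuous condensation has since been demonstrated by Chen *et al.* [2].

It is natural to ask how far this programme can go. *How much flux can a source holding $\mu$ atoms deliver into a given linewidth?* We answer this question up to a constant factor in the exponent.

### 1.1 What is a continuous atom laser?

We follow the first three conditions of Baker *et al.* [3], written in a form suited to atoms. The source is any quantum system with an atom number operator $\hat n\ge0$. It includes all traps, controllers and memories.

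1. The beam has one transverse mode, with $[b(s),b^\dagger(t)]=\delta(s-t)$.
2. Atoms are conserved, and the pump supplies no matter-wave phase. Each time slot acts as an isometry $V$ from the source to the source, a fresh beam segment and a fresh environment, with
$$(\hat n+N+Q)V=V\hat n. \tag{1}$$
Here $N$ counts the atoms in the segment. The integer-valued environment observable $Q$ counts atoms lost minus atoms pumped.
3. The source is in a steady state $\rho$, with $[\rho,\hat n]=0$ and $\langle\hat n\rangle\le\mu$. It may be driven by a periodic classical clock with a uniformly random origin, in which case all averages include that origin.

These conditions cover master equations whose Hamiltonian conserves $\hat n$ and whose jump operators change it by definite integers.

We work in a frame rotating at the carrier frequency. The flux is $F=\langle b^\dagger b\rangle$, and the correlation functions are
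$$g^{(m)}=F^{-m}\langle b^\dagger(s_1)\cdots b^\dagger(s_m)\,b(t_m)\cdots b(t_1)\rangle .$$
An ideal laser beam is a coherent state whose phase diffuses at rate $\ell$, the linewidth. Its correlation functions are
$$g^{(m)}_\ell=e^{-\ell I/2},\qquad I=\int D(t)^2\,dt, \tag{2}$$
where $D(t)$ is the number of $t_i$ later than $t$ minus the number of $s_i$ later than $t$. In particular, $g^{(1)}_\ell=e^{-\ell|s-t|/2}$.

Let $0<\delta\le1/10$. We call a beam *$\delta$-ideal* if, for some $\ell>0$,
$$|g^{(m)}-g^{(m)}_\ell|\le m^2\delta \tag{3}$$
for all time arguments and all orders $m\le\delta^{-1/2}$. Its *coherence* is $\mathfrak C=4F/\ell$. Since $\mathrm{Re}\,g^{(1)}\ge1/2$ for delays up to $1/\ell$, a flat mode of that duration holds at least $\mathfrak C/8$ atoms on average.

### 1.2 Earlier limits on coherence

A standard laser has $\mathfrak C=\Theta(\mu^2)$ [4]. Wiseman and Thomsen [5] showed that collisions degrade the coherence of an atom laser and that feedback can partly restore it.

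Baker *et al.* [3] derived the Heisenberg limit $\mathfrak C\lesssim2.9748\mu^4$ and found numerically a model with this scaling. Ostrowski *et al.* [6] extended the scaling to sub-Poissonian beams. Both derivations require $g^{(2)}$ to be ideal at short delays to within $O(\mathfrak C^{-1/2})$ or better, so their tolerance shrinks as the coherence grows. Somech and Wiseman [7] have proposed a superradiant laser that reaches $\mu^{8/3}$.

The closest earlier work is that of Ostrowski, Pantaleoni, Wiseman and Berry [8]. These authors dropped the requirement on the beam statistics, and showed that a cascade of linear amplifiers can give a peak mode occupation approaching $e^{4\mu}$. That beam has thermal intensity fluctuations and a hierarchy of coherence times. In the optimal regime its flux is essentially that of the last, broadest amplifier alone.

To our knowledge, no model has been shown to exceed $\mu^4$ scaling with a beam satisfying Eq. (3). The existing upper bounds all assume a particular form for the beam statistics.

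### 1.3 Summary of results

Throughout, we write
$$z=(\delta\mu^2)^{1/3}.$$

**Result 1 (coherence limit).** Every $\delta$-ideal beam from a source obeying conditions 1–3 satisfies
$$\mathfrak C\le6\,\delta^{-2}e^{33z}.$$

**Result 2 (effective flux).** Consider any source obeying conditions 1–3 whose intensity correlation $F^{-2}\langle b^\dagger(s)b^\dagger(t)b(t)b(s)\rangle$ is bounded by some $G\ge1$. If a fraction $\eta$ of the flux lies in a band of angular frequency width $\Gamma$, then
$$\ln(F/\Gamma)\le50\,(G\mu/\eta^2)^{2/3}+4/\eta .$$

**Result 3 (attainability).** If $z\ge40$, there is a source that never holds more than $\mu$ atoms and emits a $\delta$-ideal beam with
$$\mathfrak C\ge e^{z/12}.$$
It obeys a finite-dimensional, time-independent master equation with a unique steady state.

**Result 4 (squeezing).** If $\mu$ is an integer and $\delta\ge8\mu^{-1/2}$, there is a clocked source that never holds more than $2\mu$ atoms and emits a $\delta$-ideal beam with $\mathfrak C\ge e^{z/12}$. It has a linear output-coupler and discards no atoms. The number emitted in any time $T$ lies within $3\mu$ of $FT$ with certainty.

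For large $\mu$, Results 1 and 3 give
$$\ln\mathfrak C_{\max}=\Theta\!\left[(\delta\mu^2)^{1/3}\right]\qquad\text{for}\qquad \mu^{-2}(\ln\mu)^3\le\delta\le1/10. \tag{4}$$
At $\delta\propto\mu^{-2}$, Result 1 gives $\mathfrak C=O(\mu^4)$, in agreement with Refs. [3,6]. At $\delta=\mu^{-2}(\ln\mu)^4$, Result 3 already exceeds every power of $\mu$. Result 2 shows that a line with $F/\Gamma$ exponential in $\mu$ must carry a vanishing fraction of the flux when $G$ is bounded.

Results 1 and 2 are proved in Section 2, Result 3 in Section 3 and Result 4 in Section 4. Section 5 discusses inertial measurement.

## 2. The limit on coherence

A well-defined relative phase between two parts of the beam makes the number of atoms held by the source uncertain at intermediate times. This happens on every time scale up to the coherence time. Each scale lowers the expected minimum of the stored number, which cannot be negative.

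The use of an uncertainty relation to limit order in one dimension is in the spirit of Pitaevskii and Stringari [9]. The recursion for the minimum adapts an argument of Dekking and Host [10] for branching random walks.

### 2.1 Counting the stored atoms

Divide time into slots of length $\tau$, and put $\nu=F\tau$. Purify $\rho$ with a reference system that records the initial atom number $h_0$, and the clock origin if there is one. Applying $V$ for sufficiently many slots gives a pure state $\Psi$. Define the commuting, integer-valued observables
$$h_j=h_0-\sum_{i=1}^{j}(N_i+Q_i).$$

By Eq. (1), $h_j$ equals $\hat n$ on the state reached after $j$ slots, and later slots do not act on $h_j$. The joint distribution of the $h_j$ is therefore that of successive measurements of $\hat n$ at the times $j\tau$. An unread measurement of $\hat n$ leaves $\rho$ unchanged. Hence the sequence $h_j$ is stationary and non-negative, with mean at most $\mu$.

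### 2.2 Phase noise on nested time scales

Let $T_k=3^k\tau$ and $\nu_k=2^k\nu$. Starting from $A_0=\tau^{-1/2}\int_0^\tau b\,dt$, let $B_k$ be the mode $A_k$ delayed by $2T_k$, and set
$$A_{k+1}=(A_k+B_k)/\sqrt2 .$$
Thus $A_k$ is a flat mode on $2^k$ slots inside $[0,T_k]$, arranged as in the middle-thirds Cantor set. The mode $B_k$ lies in $[2T_k,3T_k]$.

With $n_k=A_k^\dagger A_k$, $K_k=A_k^\dagger B_k$ and $Y_k=i(K_k^\dagger-K_k)$, define
$$q_k=\frac{\langle n_k\rangle}{\nu_k},\qquad u_k=\frac{\langle n_k^2\rangle}{\nu_k^2},\qquad v_k=\frac{\mathrm{Re}\langle K_k\rangle}{\nu_k},\qquad \epsilon_k=\frac{\langle Y_k^2\rangle}{4\nu_k^2}.$$
Here $v_k$ measures the interference between the two modes, and $\epsilon_k$ measures their relative phase noise. Both $q_k$ and $v_k$ are averages of $\mathrm{Re}\,g^{(1)}$, over delays up to $T_k$ and $T_{k+1}$ respectively.

Let $G$ bound the intensity correlation, so that $\|b(s)b(t)\Psi\|\le F\sqrt G$, and put $U=G+2/\nu$. The triangle inequality gives $q_k\le1$ and $u_k\le G+1/\nu_k$. Since $K_kK_k^\dagger=n_k(B_k^\dagger B_k+1)$, and similarly for $K_k^\dagger K_k$, the Cauchy-Schwarz inequality gives
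$$\|K_k\Psi\|,\ \|K_k^\dagger\Psi\|\le\nu_k\sqrt U,\qquad\text{and hence}\qquad\epsilon_k\le U. \tag{5}$$

We now bound the phase noise summed over scales. Suppressing the index $k$, let $M=A^\dagger A+B^\dagger B$, $Z=A^\dagger A-B^\dagger B$ and $S=K+K^\dagger$. These obey the angular momentum identity $S^2+Y^2+Z^2=M(M+2)$. As $n_{k+1}=(M+S)/2$,
$$n_{k+1}^2\le\tfrac12(M^2+S^2)\le M^2+M-\tfrac12Y^2 .$$
Stationarity gives $\langle M^2\rangle\le4\langle n_k^2\rangle$ and $\langle M\rangle\le2\nu_k$. Dividing by $4\nu_k^2$, we find
$$u_{k+1}\le u_k+\frac1{2\nu_k}-\frac{\epsilon_k}2 .$$
Summing over $k$, and using $u_0\le G+1/\nu$ and $u_R\ge q_R^2$, yields
$$\sum_{k=0}^{R-1}\epsilon_k\le2(U-q_R^2). \tag{6}$$

### 2.3 Number-phase uncertainty

Let $H[s,t]$ be the minimum of $h_j$ over $s\le j\tau\le t$, and define
$$X_k=H[T_k,2T_k]-H[3T_k,4T_k],\qquad\xi_k=\langle|X_k|\rangle .$$
The operator $K_k$ moves one emitted atom from $[2T_k,3T_k]$ to $[0,T_k]$. It lowers every $h_j$ in $[T_k,2T_k]$ by one and leaves those in $[3T_k,4T_k]$ unchanged. Suppressing $k$ again, we have $XK=K(X-1)$.

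For a positive integer $a$, let $f(x)$ be $x$ clipped to the interval $[-a,a]$. Then $\chi(x)=f(x)-f(x-1)$ equals one for $-a<x\le a$ and zero otherwise. We have $[f(X),K]=-K\chi(X)$, and so
$$\langle[f(X),Y]\rangle=2i\,\mathrm{Re}\langle K\chi(X)\rangle .$$
Since $f(x)^2\le a|x|$, the Cauchy-Schwarz inequality gives
$$\mathrm{Re}\langle K\chi(X)\rangle\le\|f(X)\Psi\|\,\|Y\Psi\|\le2\nu_k\sqrt{a\xi\epsilon}.$$
The probability that $\chi(X)=0$ is at most $\xi/a$. By Eq. (5), it follows that $|\langle K(1-\chi(X))\rangle|\le\nu_k\sqrt{U\xi/a}$. Adding the two contributions,
$$v_k\le2\sqrt{a\xi\epsilon}+\sqrt{U\xi/a}.$$

Suppose $v_k>0$. Then $\epsilon>0$, since otherwise we could let $a\to\infty$. The number $a_*=\sqrt{U/(4\epsilon)}$ is at least $1/2$ by Eq. (5), so there is a positive integer $a$ in $[a_*,2a_*]$. For this choice the right-hand side is at most $(3/\sqrt2)\sqrt\xi\,(4\epsilon U)^{1/4}$. Therefore
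$$\xi_k\ge\frac{v_k^2}{9\sqrt{U\epsilon_k}}. \tag{7}$$

### 2.4 Depletion of the source

Put $e_k=\langle H[0,T_k]\rangle$. The two intervals in $X_k$ have length $T_k$, and both lie in an interval of length $T_{k+1}$. Stationarity and the identity $\min(x,y)=(x+y-|x-y|)/2$ give
$$e_{k+1}\le e_k-\xi_k/2 .$$
Since $e_0\le\mu$ and $e_R\ge0$, we obtain $\sum_{k<R}\xi_k\le2\mu$.

Suppose that $v_k\ge v>0$ for $J$ of the scales $k<R$. By convexity, the sum of $\epsilon_k^{-1/2}$ over these scales is at least $J^{3/2}(\sum_{k<R}\epsilon_k)^{-1/2}$. Equations (6) and (7) then give
$$J^3\le648\,U(U-q_R^2)\,\frac{\mu^2}{v^4}. \tag{8}$$

### 2.5 Laser-like beams and effective flux

To prove Result 1, choose $\nu=1/\delta$, and let $R$ be the largest integer with $3^R\tau\le2\delta/\ell$. By this definition,
$$\mathfrak C<6\,\delta^{-2}3^R,$$
so we may assume $R\ge1$. Equation (3) allows $G=1+4\delta$, and gives $\mathrm{Re}\,g^{(1)}\ge1-2\delta$ for delays up to $T_R$. In Eq. (8) we may therefore take $J=R$ and $v=1-2\delta\ge0.8$, with $U\le1.6$ and $U-q_R^2\le10\delta$. This gives $R\le30z$. As $30\ln3<33$, Result 1 follows.

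To prove Result 2, centre the rotating frame on the band and choose $\nu=1$. Let $R$ be the largest integer with $3^R\le F/\Gamma$. We may again assume $R\ge1$.

For $k\le R$, the mode $A_k$ lasts at most $1/\Gamma$. Across it, an in-band frequency component departs by at most $1/4$ radian from its phase at the centre. Every frequency contributes non-negatively to $q_k$, so
$$q_k\ge\eta\cos^2(1/4)\ge0.9\eta .$$
We also have $q_{k+1}=(q_k+v_k)/2$ and $v_k\le q_k$. Thus $q_k$ is non-increasing, and
$$v_k=q_{k+1}-(q_k-q_{k+1}).$$
The decrements sum to at most one, so $v_k\ge\eta/2$ on all but at most $2.5/\eta$ scales. With $U\le3G$, Eq. (8) gives
$$R\le45.4\,(G\mu/\eta^2)^{2/3}+2.5/\eta .$$
Result 2 follows from $\ln(F/\Gamma)<(R+1)\ln3$.

## 3. A pumped atom laser that reaches the limit

The proof suggests a design. Each of $R$ time scales should be assigned about $W$ atoms and contribute a phase variance of order $W^{-2}$. Then $\mu\sim RW$ and $\delta\sim R/W^2$, so that $R\sim z$.

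The idea of a hierarchy of time scales appears in the amplifier cascade of Ref. [8]. We also use the cosine amplitudes of optimal phase estimation [11], and number-shift couplings of the kind used by Åberg [12] and in the laser models of Refs. [3,13].

### 3.1 Pumping by splitting

Fix integers $W\ge40$ and $R\ge1$. Each condensate occupies a single trapped mode and has no free evolution in the rotating frame. We label its number states by the *excess* $x$ over $W$ atoms. The pumping step takes in exactly $W$ atoms and turns one condensate into two:
$$V_{\rm p}|x\rangle=\sum_{y+y'=x}\psi(y-y')\,|y,y'\rangle,\qquad \psi(d)=\sqrt{\frac2W}\cos\frac{\pi d}{2W}, \tag{9}$$
with $\psi(d)=0$ for $|d|\ge W$.

The sum of $\psi(d)^2$ over either parity of $d$ is one, so $V_{\rm p}$ is an isometry. It changes the atom number by a definite amount and needs no external phase. If $|x|\le W$, then $|y|,|y'|\le W$, so each condensate holds between $0$ and $2W$ atoms.

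The source keeps one *master* condensate and several *waiting* condensates. At each tick of a classical clock it performs three steps.

1. If nothing is waiting, it splits the master. The first output waits at depth zero, and the second becomes the new master.
2. It takes the deepest waiting condensate and splits it repeatedly until depth $R$ is reached. Each split increases the depth by one, passes on the first output and leaves the second waiting.
3. It delivers the resulting condensate to the output-coupler.

A *cycle* of $2^R$ ticks traverses a binary tree, so the master is split only once for every $2^R$ deliveries. Between ticks, at most one condensate waits at each depth $1,\dots,R$. The master and the waiting condensates together hold at most $2W(R+1)$ atoms.

Let $T_{\rm c}$ be the mean duration of a cycle. We add a dephasing term $\ell\mathcal D[\hat n]$ with $\ell=1/T_{\rm c}$, where $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$. This term is an average over rotations $e^{i\varphi(t)\hat n}$, with $\varphi$ diffusing at rate $\ell$. Every other operation is phase covariant, so its only effect on the beam is to multiply each correlation function by $g^{(m)}_\ell$.

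### 3.2 Correlations between the condensates

Let $E|x\rangle=|x-1\rangle$, with $x$ ranging over all integers. For integers $w$ and $w'$, Eq. (9) gives
$$V_{\rm p}^\dagger(E^w\otimes E^{w'})V_{\rm p}|x\rangle=c_x(w-w')\,E^{w+w'}|x\rangle,\qquad c_x(\sigma)=\sum_{d\equiv x\ (2)}\psi(d)\psi(d-\sigma). \tag{10}$$

For either parity of $d$, the sum of $[\psi(d)-\psi(d-1)]^2$ has at most $W$ non-zero terms. Each is at most $(2/W)(\pi/2W)^2$. Since $1-c_x(\sigma)=\frac12\sum_{d\equiv x}[\psi(d)-\psi(d-\sigma)]^2$, the triangle inequality gives
$$\max(0,1-\lambda\sigma^2)\le c_x(\sigma)\le1,\qquad\lambda=\frac{\pi^2}{4W^2}. \tag{11}$$

The master has a unique steady state, which is diagonal in $x$. Indeed, its populations follow a finite Markov chain that can reach $x=0$ from every state and can stay there. Its coherences of order $\sigma\ne0$ evolve by a non-negative matrix with column sums $c_x(\sigma)<1$, and therefore decay.

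Now fix the $2m$ arguments of a correlation function, and condition on the tick times. Let $w_j$ be the number of annihilation times minus the number of creation times between ticks $j$ and $j+1$. Then $\sum w_j=0$ and $\sum|w_j|\le2m$. We need the quantity
$$\Phi=\Big\langle\prod_jE_j^{w_j}\Big\rangle,$$
where $E_j$ acts on the $j$th delivered condensate.

For each split, let $\sigma$ be the sum of $w_j$ over the descendants of its first output, minus the same sum for its second output. All the matrices involved have non-negative entries in the number basis. We can therefore undo the splits one at a time, applying Eqs. (10) and (11) entry by entry. This ends at an earlier state of the master, with total shift zero. Hence
$$1\ge\Phi\ge\prod_{\rm splits}\max(0,1-\lambda\sigma^2)\ge1-\lambda\sum_{\rm splits}\sigma^2 .$$

There are two kinds of split.

- Splits at a given depth have disjoint sets of descendants. Their values of $|\sigma|$ sum to at most $2m$, so the $R$ depths contribute at most $4Rm^2$ to $\sum\sigma^2$.
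- The split of the master at the start $t_c$ of cycle $c$ has $\sigma=2w^{(c)}-D(t_c)$, where $w^{(c)}$ is the sum of $w_j$ over that cycle. As $\sum_c(w^{(c)})^2\le2m^2$, these splits contribute at most $16m^2+2\sum_cD(t_c)^2$.

The times $t_c$ form a stationary point process of rate $\ell$, so the mean of $\sum_cD(t_c)^2$ is $\ell I$. Write $\bar\Phi$ for the average of $\Phi$ over tick times. Using Eq. (2) and $2\ell Ie^{-\ell I/2}\le4/e$, we obtain
$$0\le g^{(m)}_\ell(1-\bar\Phi)\le\lambda\left[(4R+16)m^2+\frac4e\right]\le m^2\,\frac{10R+45}{W^2}. \tag{12}$$
This holds for all time arguments, and for both Poissonian and regular clocks.

### 3.3 Output-coupling

Let the ticks be Poissonian with rate $\gamma$. At each tick the output trap is emptied into the environment. It is then loaded with the new condensate, topped up by a number shift to $3W+x$ atoms. Atoms enter the beam through the operator $\sqrt\gamma\,\hat e$, where $\hat e=\sum_{n\ge1}|n-1\rangle\langle n|$. The complete master equation is
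$$\dot\rho=\gamma(\mathcal K\rho-\rho)+\gamma\mathcal D[\hat e]\rho+\ell\mathcal D[\hat n]\rho, \tag{13}$$
where the channel $\mathcal K$ performs one tick and advances a classical counter modulo $2^R$.

This source holds at most $2W(R+3)$ atoms. Its steady state is unique, because the counter is ergodic and every other condensate is regenerated from the master in each cycle.

If the output trap could never run empty, $b(t)$ would act exactly as $\sqrt\gamma E_j$. We now bound the error in this replacement for $m\le W$, again conditioning on the ticks and omitting the dephasing.

Let $\Omega$ be the out-coupling isometry for one interval between ticks. Let $\Omega'$ be the corresponding isometry with $\hat e$ replaced by the unitary $E$. Write $\mathsf b$ for a product of $\alpha\le m$ operators $b(t)/\sqrt\gamma$ in that interval. The input-output relations give
$$\mathsf b\,\Omega'=\Omega'E^\alpha,\qquad\|\mathsf b\,\Omega\|\le1.$$
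Under $\Omega'$ the number of emissions is Poissonian. Let $p$ be the probability that it is at least $W$.

The trap starts with at least $2W$ atoms, so $\Omega$ and $\Omega'$ agree on the component with fewer than $2W$ emissions. After $\mathsf b$ is applied, that component has squared norm at least $1-p$. It is orthogonal to the remainder, which therefore has norm at most $\sqrt p$ in both cases. Thus $\|\mathsf b(\Omega-\Omega')\|\le2\sqrt p$ on the allowed input states.

Each of the at most $2m$ relevant intervals consequently changes $(F/\gamma)^mg^{(m)}$ by at most $4\sqrt p$. The interval containing a given time has a length that is the sum of two independent exponential variables. Its emission count under $\Omega'$ is then a sum of two geometric variables of mean one, and the mean of $p$ is $(W+2)2^{-W-1}$. The total averaged error is at most
$$8m\sqrt{(W+2)2^{-W-1}}\le m/W^2 .$$

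Finally, the trap is empty with probability at most $2^{-2W}$, so $1-2^{-2W}\le F/\gamma\le1$. Correcting the normalisation costs at most a further $1/W^2$. Restoring the dephasing and using Eq. (12), we find
$$|g^{(m)}-g_\ell^{(m)}|\le m^2\,\frac{10R+47}{W^2}\quad(m\le W),\qquad\mathfrak C=2^{R+2}\frac F\gamma\ge2^{R+1}. \tag{14}$$

Given $z\ge40$, choose
$$r=\lfloor z/4\rfloor,\qquad R=r-5,\qquad W=\lfloor\mu/(2r)\rfloor. \tag{15}$$
Then $2W(R+3)\le\mu$. Also $\mu/(2r)\ge2\sqrt{z/\delta}\ge40$, so $W\ge40$ and $W^2\ge3.8z/\delta$. It follows that $W\ge\delta^{-1/2}$ and $(10R+47)/W^2\le2\delta/3$. The beam is therefore $\delta$-ideal, with
$$\mathfrak C\ge2^{z/4-5}\ge2^{z/8}\ge e^{z/12}.$$
This proves Result 3.

### 3.4 Peak mode occupation

If the fraction of the flux in the line is unrestricted, the peak mode occupation used in Ref. [8] has no finite bound in terms of the mean number $\mu$.

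To see this, switch at random between two sources of equal flux, discarding the atoms and preparing the other steady state at each switch. The first is any source with mean number at most $\mu/2$. The second is the source of Result 3 with at most $\mu/(2\theta)$ atoms, and it runs for a fraction $\theta$ of the time. The overall mean number is at most $\mu$. For sufficiently slow switching, the flat mode of Section 1.1 has occupation at least
$$\frac{\theta}{16}\exp\!\left[\frac1{12}\left(\frac{\delta\mu^2}{4\theta^2}\right)^{1/3}\right].$$
This diverges as $\theta\to0$ at fixed $\mu$, and so exceeds $e^{4\mu}$. A universal limit must therefore involve the fraction of atoms that are useful, as Result 2 does.

## 4. Squeezing

Regular pumping is a well-established route to sub-Poissonian light [14], and it is compatible with $\mu^4$ coherence [6]. It is also compatible with the scaling found here.

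Keep the splitting sequence and the parameters of Eq. (15), but use a regular clock of period $\tau$. Top up each delivered condensate to $\mu+x$ atoms. Empty it completely through an ideal linear output-coupler, whose rate is $1/(\tau-t)$ at a time $t$ after the tick. The trapped mode $a_j$ is then mapped onto a flat beam mode, and $b(t)$ acts as $a_j/\sqrt\tau$.

Equation (9) is symmetric under reversal of all excesses, so the mean excess is zero. Hence $F=\mu/\tau$ and $\mathfrak C=2^{R+2}\mu\ge e^{z/12}$.

For $m\le W$, the matrix elements entering $g^{(m)}$ are those entering $\Phi$, multiplied by $2m$ factors $\sqrt{n/\mu}$ with $\mu-2W\le n\le\mu+W$. All terms are non-negative. Before dephasing, $g^{(m)}$ therefore lies between $(1-2W/\mu)^m\bar\Phi$ and $(1+W/\mu)^m\bar\Phi$.

The assumption $\delta\ge8\mu^{-1/2}$ is equivalent to $\delta z\ge16$. It ensures that $z\ge40$ and
$$2W/\mu\le1/r\le5/z\le\delta/3 .$$
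For $m\le\delta^{-1/2}$ the extra error is thus at most $m\delta/3$. Equation (12) contributes at most $2m^2\delta/3$, so the beam is $\delta$-ideal.

Every split conserves the total excess. The excess emitted over any run of complete periods is therefore the change in the excess of at most $R+1$ stored condensates, and has magnitude at most $2(R+1)W$. An arbitrary counting window also contains at most two partial periods. Each adds a deviation of at most $\mu+W$. The count $N_T$ in any window of length $T$ consequently obeys
$$|N_T-FT|\le2(R+2)W+2\mu\le3\mu. \tag{16}$$
This proves Result 4.

## 5. Prospects for precision inertial measurement

A velocity-selective element that accepts an energy range $\hbar\Gamma$ can use only the atoms in that band. Result 2 limits the flux that can be passed efficiently through such an element, whatever the pumping mechanism.

The combination of coherence and squeezing also has a direct use. Following the twin-Fock proposals of Holland and Burnett [15] and of Bouyer and Kasevich [16], feed the two ports of a lossless Mach-Zehnder interferometer with two *independent* sources of the kind in Section 4. A constant acceleration $a$ gives a phase $\phi=k_{\rm eff}aT_{\rm int}^2$, where $\hbar k_{\rm eff}$ is the momentum transfer and $T_{\rm int}$ is the time between pulses. The output number difference over a time $T$ is
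$$Z_{\rm out}=Z\cos\phi+S\sin\phi,\qquad S=\int_0^T(b_1^\dagger b_2+b_2^\dagger b_1)\,dt,$$
where $Z$ is the input number difference. By Eq. (16), the event $|Z_{\rm out}|>6\mu$ never occurs when $\phi=0$.

Let $\bar N=FT\le\mathfrak C/20$, so that $|g^{(1)}|\ge0.8$ throughout the window. Since the sources are independent and phase invariant,
$$\langle S^2\rangle=2\bar N+2F^2\iint|g^{(1)}|^2\,ds\,dt\ge(1.13\bar N)^2 .$$
Suppose that $L=\bar N|\sin\phi|\ge100\mu$. The triangle inequality gives $\langle Z_{\rm out}^2\rangle^{1/2}\ge1.13L-6\mu\ge1.07L$.

The operator $S$ changes $Z$ by $\pm2$ and conserves the total atom number. Its norm is bounded by that number, which is at most $2.06\bar N$. Hence $\langle Z_{\rm out}^4\rangle\le(2.13L)^2\langle Z_{\rm out}^2\rangle$. The Cauchy-Schwarz inequality now gives
$$\Pr(|Z_{\rm out}|>6\mu)\ge\frac{(\langle Z_{\rm out}^2\rangle-36\mu^2)^2}{\langle Z_{\rm out}^4\rangle}\ge\frac15 .$$

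Atom counting therefore detects a phase of order $\mu/\bar N$, with no false alarms and no phase link between the sources. This $1/\bar N$ scaling persists up to $\bar N=\mathfrak C/20$. At fixed tolerance, that range grows faster than any power of the number of atoms stored.

These constructions are statements of principle. They assume no uncontrolled loss, cancellation of collisional phase shifts in the traps, and a splitting operation for which we have not given an experimental implementation. Their advantage over $\mu^4$ also appears only at very large coherence. For example, $R=57$ and $W=79$ in Eq. (14) give a $0.1$-ideal beam with $\mathfrak C>10^{17}$ from fewer than $10^4$ atoms, compared with $3\mu^4<3\times10^{16}$. At a flux of $10^7$ atoms per second, the corresponding coherence time would be centuries.

## 6. Conclusion

At any fixed tolerance on the beam statistics, the ultimate coherence of a continuous atom laser is $\exp[\Theta(\mu^{2/3})]$. This scaling can be reached by a source that is continuous, pumped and squeezed. The $\mu^4$ limit belongs to the most stringent end of a general trade-off between coherence and tolerance. The proofs use only Bose statistics and number conservation, so they apply equally to optical lasers with no external phase reference.

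We have not determined the constant in Eq. (4), for which our two bounds remain far apart. The best coherence attainable at a prescribed rate of atom loss also remains an open question.
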